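\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Sound speed and initial source: a short proof]{A short proof of
uniqueness for the sound speed and the initial source in photoacoustic
tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In photoacoustic tomography one wants to find both the sound speed and the
initial pressure from one boundary measurement of an acoustic wave. Kian and
Uhlmann proved uniqueness under a local monotonicity condition on the speed.
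We give a short proof of their theorem. As in earlier work of Finch and
Hickmann, we take the cosine transform in time. One energy identity and the
Poincar\'e inequality then show that two waves with the same data coincide,
which yields the pressure and the speed together. No low frequency expansion
is needed, nor any uniqueness theorem for a known speed. We also show,
separately, that the decay and continuity assumptions of the theorem can be
dropped.
\end{abstract}

\maketitle

\section{Introduction}

Photoacoustic and thermoacoustic tomography image a body through the sound it
emits after absorbing a short electromagnetic pulse (see e.g. \cite{W}). The
absorbed energy creates a pressure $f$, which travels with a sound speed $c$
and is recorded on a surface around the body. The usual model is
$$
c^{-2}(x)\partial_t^2u-\Delta u=0\ \textrm{ in }\R_+\times\R^3,\qquad
u(0,\cdot)=f,\quad \partial_tu(0,\cdot)=0.
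$$
For known $c$, the recovery of $f$ is well understood (see e.g. \cite{SU1}).
When both are unknown, the linearized problem is unstable \cite{SU2}, and the
available uniqueness results need extra assumptions. Finch and Hickmann
\cite{FH} considered smooth non-trapping speeds that are ordered or radial.
The works \cite{LU,KM} impose structural conditions such as harmonicity. Kian
and Uhlmann \cite{KU} obtained uniqueness for any nonzero $f$ and a general
elliptic operator, under a local monotonicity condition on $c$. Later results
concern ball-shaped inclusions \cite{KL}, separated-variable and piecewise
configurations \cite{CJLLT}, and constitutive constraints \cite{Mo}. Our
purpose is to give a short proof of the main theorem of \cite{KU}.

\section{Statement of the results}

Let $a\in C^1(\R^3;\R^{3\times3})$ be symmetric and equal to the identity
outside a ball, with $a(x)\xi\cdot\xi\geq b|\xi|^2$ for some $b>0$ and all
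$x,\xi\in\R^3$. Put $\A=-\operatorname{div}(a\nabla\,\cdot\,)$. Fix a bounded
connected Lipschitz domain $\Omega$, a ball
$B=\{|x|<R_0\}\supset\overline\Omega$, and constants $c_0,r_1>0$. By a
\emph{sound speed} we mean a function $c\in L^\infty(\R^3)$ with $c\geq r_1$
on $\R^3$ and $c=c_0$ outside $\overline\Omega$. By a \emph{source} we mean a
function $f\in H^1(\R^3)$ supported in $\overline\Omega$. The problem
\begin{equation}\label{ivp}
\left\{\begin{array}{ll}
c^{-2}(x)\partial_t^2u+\A u=0 &\textrm{in }\R_+\times\R^3,\\
u(0,\cdot)=f,\quad \partial_tu(0,\cdot)=0 &\textrm{in }\R^3
\end{array}\right.
\end{equation}
has a unique solution
$u\in C([0,\infty);H^1(\R^3))\cap C^1([0,\infty);L^2(\R^3))$.

\begin{Def}\label{adm}
A sound speed is admissible if, for every source, there are $C,\delta>0$ such
that the solution of \eqref{ivp} satisfies
\begin{equation}\label{decay}
\norm{u(t)}_{H^1(B)}+\norm{\partial_tu(t)}_{L^2(B)}\leq Ce^{-\delta t},
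\quad t>0.
\end{equation}
\end{Def}

Every speed that is admissible in the sense of \cite[Definition 2.1]{KU} has
this property. For smooth coefficients it follows from the non-trapping
condition \cite{Va}.

\begin{Thm}\label{main}
For $j=1,2$, let $u_j$ solve \eqref{ivp} with an admissible sound speed $c_j$
and a source $f_j$, where $f_1\not\equiv0$ and
$c_1-c_2\in C(\overline\Omega)$. Suppose that there are pairwise disjoint
compact sets $K_1,\ldots,K_N\subset B$ such that
\begin{equation}\label{conn}
\mathcal O=B\setminus(K_1\cup\dots\cup K_N)\textrm{ is connected and }
c_1=c_2\textrm{ on }\mathcal O,
\end{equation}
\begin{equation}\label{mono}
\textrm{for each }i,\textrm{ either }c_1\leq c_2\textrm{ on }K_i
\textrm{ or }c_2\leq c_1\textrm{ on }K_i.
\end{equation}
If $u_1=u_2$ on $\R_+\times\partial\Omega$, then $c_1=c_2$ and $f_1=f_2$.
\end{Thm}

\begin{cor}\label{glob}
In Theorem \ref{main}, conditions \eqref{conn}--\eqref{mono} may be replaced
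by the assumption that $c_1\leq c_2$ on $\R^3$ or $c_2\leq c_1$ on $\R^3$.
\end{cor}

These statements contain Theorem 2.1 and Corollary 2.1 of \cite{KU}, where it
is also assumed that $f_2\not\equiv0$ and that the $K_i$ lie in
$\overline\Omega$ and have interior points. Combined with standard scattering
theory, the same argument gives more.

\begin{Thm}\label{ext}
Theorem \ref{main} and Corollary \ref{glob} hold without the admissibility of
$c_1,c_2$ and without the continuity of $c_1-c_2$.
\end{Thm}

Thus trapping speeds and speeds with jumps are allowed, and the hypotheses on
$c_1,c_2$ are then read almost everywhere.

Let us compare the proofs. In \cite{KU} the Laplace transforms of $u_1$ and
$u_2$ are expanded at zero frequency, and a recursion is derived for the
coefficients. A reflection argument and Liouville's theorem show that some
even coefficient is nonzero. Following the recursion past the first such
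coefficient gives $c_1=c_2$. The equality $f_1=f_2$ then needs a second
uniqueness theorem, for a known bounded speed, which is proved by
eigenfunction expansions and residues. None of these steps occurs below. At
each small frequency, the identity \eqref{key} shows that the cosine
transforms of $u_1$ and $u_2$ are equal. Hence $u_1=u_2$ in $B$, and we read
off the source at $t=0$ and the speed from the equation.

The closest earlier argument is that of Finch and Hickmann
\cite[Section 3]{FH}, and we follow its plan. For $\A=-\Delta$, smooth sources
and smooth non-trapping speeds, they use the analyticity of the cosine
transform to show that two distinct, globally ordered speeds cannot produce
the same nonzero data. They rely on a lower bound for interior transmission
eigenvalues, stated there without proof and modelled on the bound of Colton,
P\"aiv\"arinta and Sylvester \cite{CPS}. Proposition \ref{low} is a localized
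form of that bound. We prove it in full, for bounded speeds whose difference
may vanish and may have different signs on different $K_i$. It asserts that two
solutions are equal, rather than zero, so it also applies when $c_1=c_2$. This
is why no separate theorem for a known speed is needed. The use of unique
continuation and cut-off functions to separate the $K_i$ comes from \cite{KU}.

Kian and Liu \cite{KL} replaced decay in time by a continuation of the
resolvent near zero frequency, for $\A=-\Delta$, piecewise constant
$c<\sqrt2\,c_0$ and $\int c^{-2}f\,dx\neq0$. Theorem \ref{ext} uses the same
idea with the global continuation of \cite{SZ}. We do not know of an earlier
proof of it.

Sections \ref{s3} and \ref{s4} contain the whole proof of Theorem \ref{main}
and Corollary \ref{glob}. Section \ref{s5} and the appendix serve only for
Theorem \ref{ext}.

\section{Preliminary properties of solutions of \eqref{ivp}}\label{s3}

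We write $q_j=c_j^{-2}$. We shall use the classical unique continuation
property for elliptic operators with Lipschitz coefficients
\cite[Theorem 17.2.6]{Ho}:
\begin{itemize}
\item[(UC)] Let $G\subset\R^3$ be open and connected, let $V\in L^\infty(G)$,
and let $v\in H^1_{\rm loc}(G)$ solve $\A v=Vv$. If $v$ vanishes on a nonempty
open subset of $G$, then $v=0$.
\end{itemize}

\begin{lem}\label{cos}
For admissible $c_1,c_2$ and $\tau\in\R$, define
$$
v_j(\tau)=\int_0^\infty\cos(\tau t)\,u_j(t)|_B\,dt\in H^1(B).
$$
Then $\A v_j(\tau)=\tau^2q_jv_j(\tau)$ in $B$. If $v_1=v_2$ on a nonempty open
interval, then $f_1=f_2$. If $v_1=0$ on such an interval, then $f_1=0$.
\end{lem}

\begin{proof}
For $\phi\in C_0^\infty(B)$, the function $y(t)=\int_Bq_ju_j(t)\phi\,dx$
satisfies $y'(0)=0$ and $y''(t)=-\int_Ba\nabla u_j(t)\cdot\nabla\phi\,dx$. By
\eqref{decay}, $y$, $y'$ and $y''$ decay exponentially. Two integrations by
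parts give
$\int_0^\infty\cos(\tau t)y''dt=-\tau^2\int_0^\infty\cos(\tau t)y\,dt$, which
is the weak form of the equation.

By \eqref{decay} again, $v_j$ is holomorphic in a strip around $\R$. So if
$v_1-v_2$ vanishes on an interval, it vanishes on $\R$. Since $2(v_1-v_2)$ is
the Fourier transform of the continuous integrable function
$t\mapsto(u_1-u_2)(|t|)|_B$, this function is zero, and $t=0$ gives
$f_1=f_2$. The last assertion is the case $f_2=0$.
\end{proof}

\begin{lem}\label{out}
If $u_1=u_2$ on $\R_+\times\partial\Omega$, then $u_1=u_2$ on
$\R_+\times(\R^3\setminus\overline\Omega)$.
\end{lem}

\begin{proof}
Outside $\overline\Omega$, the difference $u=u_1-u_2$ is a finite energy
solution of $c_0^{-2}\partial_t^2u+\A u=0$ with zero initial data and zero
Dirichlet data. Such a solution is zero \cite[Chapter 3, Section 8]{LM}.
\end{proof}

\section{Proof of Theorem \ref{main} and Corollary \ref{glob}}\label{s4}

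The heart of the proof is a statement about one frequency. Set
$\tau_0=\pi r_1\sqrt b/R_0$.

\begin{prop}\label{low}
Let $c_1,c_2$ be sound speeds satisfying \eqref{conn}--\eqref{mono}, and let
$0<\tau<\tau_0$. Suppose that $v_j\in H^1(B)$ solves $\A v_j=\tau^2q_jv_j$ in
$B$ for $j=1,2$, and that $v_1=v_2$ in $B\setminus\overline\Omega$. Then
$v_1=v_2$ in $B$.
\end{prop}

\begin{proof}
The difference $w=v_1-v_2$ solves $\A w=\tau^2q_1w$ in $\mathcal O$ and
vanishes near $\partial B$. By (UC), $w=0$ in $\mathcal O$. It remains to show
that $w=0$ on each $K_i$. Fix $i$. Exchanging the indices $1$ and $2$ if
necessary, we may assume that $q_1\leq q_2$ on $K_i$. Choose a real
$\chi\in C_0^\infty(B)$ equal to $1$ near $K_i$ and to $0$ near the other sets
$K_\ell$.

For the Hermitian forms
$Q_j(\phi,\psi)=\int_B(a\nabla\phi\cdot\nabla\overline\psi
-\tau^2q_j\phi\overline\psi)\,dx$, the equations say that
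\begin{equation}\label{weak}
Q_j(v_j,\psi)=Q_j(\psi,v_j)=0,\quad\psi\in H_0^1(B).
\end{equation}
We also have
\begin{equation}\label{move}
Q_2(\chi w,\chi\psi)=Q_2(\chi w,\psi)=Q_2(w,\chi\psi),\quad\psi\in H^1(B),
\end{equation}
because the three integrands agree on $K_i$ and vanish elsewhere. Using
\eqref{move} and \eqref{weak} alternately, we get
\begin{equation}\label{key}
\begin{aligned}
Q_2(\chi w,\chi w)&=Q_2(\chi w,v_1-v_2)=Q_2(\chi w,v_1)
=Q_2(v_1-v_2,\chi v_1)\\
&=(Q_2-Q_1)(v_1,\chi v_1)=\tau^2\int_{K_i}(q_1-q_2)|v_1|^2dx\leq0.
\end{aligned}
\end{equation}
On the other hand, $q_2\leq r_1^{-2}$, and the Poincar\'e inequality
$\norm{\nabla z}_{L^2(B)}\geq\pi R_0^{-1}\norm{z}_{L^2(B)}$ holds for
$z\in H^1_0(B)$. Therefore
$$
Q_2(\chi w,\chi w)\geq r_1^{-2}(\tau_0^2-\tau^2)\norm{\chi w}_{L^2(B)}^2 .
$$
Hence $\chi w=0$, and so $w=0$ on $K_i$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
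By Lemmas \ref{cos} and \ref{out}, Proposition \ref{low} applies to the cosine
transforms. Thus $v_1(\tau)=v_2(\tau)$ for $0<\tau<\tau_0$, and Lemma
\ref{cos} gives $f_1=f_2$. Since $f_1\not\equiv0$, the same lemma provides
$\tau\in(0,\tau_0)$ with $v_1(\tau)\neq0$. Subtracting the two equations at
this frequency, we find
\begin{equation}\label{last}
(q_1-q_2)\,v_1(\tau)=0\quad\textrm{in }B.
\end{equation}
So $v_1(\tau)$ vanishes on the open set $\{x\in\Omega:c_1(x)\neq c_2(x)\}$. By
(UC) this set is empty, and $c_1=c_2$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{glob}]
Take $N=1$ and $K_1=\{|x|\leq r\}\supset\overline\Omega$ with $r<R_0$.
\end{proof}

\section{Proof of Theorem \ref{ext}}\label{s5}

Admissibility was used only in Lemma \ref{cos}, and continuity only after
\eqref{last}. We replace these two steps.

The operator $P_j=c_j^2\A$, with domain $H^2(\R^3)$, is selfadjoint and
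nonnegative on $L^2(\R^3;q_jdx)$, and $u_j(t)=\cos(t\sqrt{P_j})f_j$. For
$\operatorname{Im}\lambda>0$ put
\begin{equation}\label{res}
F_j(\lambda)=\big((P_j-\lambda^2)^{-1}f_j\big)\big|_B
=\frac{i}{\lambda}\int_0^\infty e^{i\lambda t}u_j(t)|_B\,dt .
\end{equation}
We use the following case of the black box continuation theorem
(\cite{SZ}, \cite[Theorem 4.4]{DZ}). Let $\rho$ be bounded above and below by
positive constants, and let $P$ be selfadjoint on $L^2(\R^3;\rho\,dx)$ with
domain $H^2(\R^3)$. If $\rho=1$ and $P=-\Delta$ outside a ball, then
$(P-\lambda^2)^{-1}:L^2_{\rm comp}\to H^2_{\rm loc}$ continues meromorphically
from $\operatorname{Im}\lambda>0$ to $\mathbb C$. (The compactness hypothesis
of that theorem holds here by the Rellich--Kondrachov theorem.) Taking
$P=c_0^{-2}P_j$ and $\rho=c_0^2q_j$, we see that $F_j$ is meromorphic on
$\mathbb C$ with values in $H^1(B)$. Let $S$ be the locally finite set of
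$\tau>0$ such that $\tau$ or $-\tau$ is a pole of $F_1$ or $F_2$. In place of
the cosine transform we take the meromorphic function
$$
v_j(\tau)=\frac{\tau}{2i}\big(F_j(\tau)-F_j(-\tau)\big).
$$

\begin{lem}\label{stone}
With this definition, the conclusions of Lemma \ref{cos} hold for arbitrary
sound speeds and for frequencies in $(0,\infty)\setminus S$.
\end{lem}

\begin{proof}
The equation $(\A-\lambda^2q_j)F_j(\lambda)=q_jf_j$ in $B$ persists under
continuation. Subtracting its instances at $\lambda=\pm\tau$ gives the
equation for $v_j(\tau)$.

Next, $P_j$ has no eigenvalues. Indeed, let $P_j\phi=\mu\phi$ with
$\phi\in H^2(\R^3)$. If $\mu=0$, then $\nabla\phi=0$, so $\phi=0$. If $\mu>0$,
then outside a ball $\phi$ is a square integrable solution of
$\Delta\phi+c_0^{-2}\mu\phi=0$. It vanishes there by Rellich's theorem
\cite{Re}, and everywhere by (UC).

For a compact interval $J\subset(0,\infty)\setminus S$, Stone's formula now
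reads
$$
\big(\mathbf 1_J(\sqrt{P_j})f_j\big)\big|_B
=\frac1{2\pi i}\int_J\big(F_j(\tau)-F_j(-\tau)\big)\,2\tau\,d\tau
=\frac2\pi\int_Jv_j(\tau)\,d\tau .
$$
Write $(0,\infty)\setminus S$ as a countable union of such intervals $J_n$
with disjoint interiors. Countable sets have zero spectral projection, so
$f_j|_B=\frac2\pi\sum_n\int_{J_n}v_j\,d\tau$ in $L^2(B)$. If $v_1-v_2$ or
$v_1$ vanishes on an interval, then it vanishes identically, being
meromorphic. The last formula then gives $f_1=f_2$ or $f_1=0$, respectively.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{ext}]
By Lemma \ref{out} and \eqref{res}, $F_1=F_2$ in $B\setminus\overline\Omega$
for $\operatorname{Im}\lambda>0$. By continuation, $v_1(\tau)=v_2(\tau)$ in
$B\setminus\overline\Omega$ for $\tau\in(0,\infty)\setminus S$. Proposition
\ref{low} and Lemma \ref{stone} give, as in Section \ref{s4}, that $f_1=f_2$
and that \eqref{last} holds for some $\tau\in(0,\tau_0)\setminus S$ with
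$v_1(\tau)\neq0$. By Lemma \ref{zero} below, $v_1(\tau)\neq0$ almost
everywhere in $B$. Hence $c_1=c_2$ almost everywhere. The proof of Corollary
\ref{glob} is unchanged.
\end{proof}

\section{Appendix}

The following fact is known. We recall the argument of de Figueiredo and
Gossez \cite{FG}.

\begin{lem}\label{zero}
Let $v\in H^1(B)$ solve $\A v=Vv$ with $V\in L^\infty(B)$. If $Z=\{v=0\}$ has
positive measure, then $v=0$.
\end{lem}

\begin{proof}
Let $x_0\in B$ be a density point of $Z$. Put $D_r=\{|x-x_0|<r\}$ and
$m(r)=\int_{D_r}|v|^2dx$. For small $r$, the Sobolev and Caccioppoli
inequalities give $\norm{v}_{L^6(D_r)}^2\leq Cr^{-2}m(2r)$. By H\"older's
inequality,
$$
m(r)\leq|D_r\setminus Z|^{2/3}\norm{v}^2_{L^6(D_r)}
\leq C\big(r^{-3}|D_r\setminus Z|\big)^{2/3}m(2r).
$$
The factor in front of $m(2r)$ tends to $0$ with $r$, so iteration gives
$m(r)=O(r^k)$ for every $k$. By the strong form of (UC), in which vanishing on
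an open set is replaced by this condition \cite[Theorem 17.2.6]{Ho}, we
conclude that $v=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CJLLT} {\sc L. Chen, Y. Jiang, H. Liu, C. W. K. Lo and L. Tao},
{\em Determining evolutionary equations from a single passive boundary
observation}, arXiv:2505.08473.

\bibitem{CPS} {\sc D. Colton, L. P\"aiv\"arinta and J. Sylvester},
{\em The interior transmission problem}, Inverse Probl. Imaging,
\textbf{1} (2007), 13--28.

\bibitem{DZ} {\sc S. Dyatlov and M. Zworski}, {\em Mathematical Theory of
Scattering Resonances}, Grad. Stud. Math. 200, Amer. Math. Soc., 2019.

\bibitem{FG} {\sc D. G. de Figueiredo and J.-P. Gossez}, {\em Strict
monotonicity of eigenvalues and unique continuation}, Comm. Partial
Differential Equations, \textbf{17} (1992), 339--346.

\bibitem{FH} {\sc D. Finch and K. S. Hickmann}, {\em Transmission eigenvalues
and thermoacoustic tomography}, Inverse Problems, \textbf{29} (2013), 104016;
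arXiv:1306.5481.

\bibitem{Ho} {\sc L. H\"ormander}, {\em The Analysis of Linear Partial
Differential Operators III}, Springer, 1985.

\bibitem{KL} {\sc Y. Kian and H. Liu}, {\em Uniqueness and stability in
determining the wave equation from a single passive boundary measurement},
arXiv:2507.10012.

\bibitem{KU} {\sc Y. Kian and G. Uhlmann}, {\em Determination of the sound
speed and an initial source in photoacoustic tomography}, arXiv:2302.03457.

\bibitem{KM} {\sc C. Knox and A. Moradifam}, {\em Determining both the source
of a wave and its speed in a medium from boundary measurements}, Inverse
Problems, \textbf{36} (2020), 025002.

\bibitem{LM} {\sc J.-L. Lions and E. Magenes}, {\em Non-Homogeneous Boundary
Value Problems and Applications I}, Springer, 1972.

\bibitem{LU} {\sc H. Liu and G. Uhlmann}, {\em Determining both sound speed
and internal source in thermo- and photo-acoustic tomography}, Inverse
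Problems, \textbf{31} (2015), 105005.

\bibitem{Mo} {\sc A. Moradifam}, {\em Simultaneous recovery of the initial
source and sound speed for the wave equation under a constitutive constraint},
arXiv:2607.19799.

\bibitem{Re} {\sc F. Rellich}, {\em \"Uber das asymptotische Verhalten der
L\"osungen von $\Delta u+\lambda u=0$ in unendlichen Gebieten}, Jber. Deutsch.
Math.-Verein., \textbf{53} (1943), 57--65.

\bibitem{SZ} {\sc J. Sj\"ostrand and M. Zworski}, {\em Complex scaling and the
distribution of scattering poles}, J. Amer. Math. Soc., \textbf{4} (1991),
729--769.

\bibitem{SU1} {\sc P. Stefanov and G. Uhlmann}, {\em Thermoacoustic tomography
with variable sound speed}, Inverse Problems, \textbf{25} (2009), 075011.

\bibitem{SU2} {\sc P. Stefanov and G. Uhlmann}, {\em Instability of the
linearized problem in multiwave tomography of recovery both the source and the
speed}, Inverse Probl. Imaging, \textbf{7} (2013), 1367--1377.

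\bibitem{Va} {\sc B. R. Vainberg}, {\em Asymptotic Methods in Equations of
Mathematical Physics}, Gordon and Breach, 1989.

\bibitem{W} {\sc L. V. Wang} (ed.), {\em Photoacoustic Imaging and
Spectroscopy}, CRC Press, 2009.

\end{thebibliography}
\end{document}
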